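\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\def\nor{|\!|\!|}
\def\wt{\widetilde}
\def\eps{\varepsilon}
\def\e{\mathrm{e}}
\def\p{\partial}
\def\dif{\mathrm{d}}
\def\tr{\mathrm{tr}}
\def\div{\mathrm{div}}
\def\<{\langle}
\def\>{\rangle}
\def\bB{\mathbf B}
\def\bC{\mathbf C}
\def\bK{\mathbf K}
\def\cD{\mathcal D}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\mE{\mathbb E}
\def\mI{\mathbb I}
\def\mL{\mathbb L}
\def\mP{\mathbb P}
\def\mR{\mathbb R}
\def\sA{\mathscr A}
\def\sB{\mathscr B}
\def\sF{\mathscr F}
\def\sL{\mathscr L}
\def\sM{\mathscr M}
\def\geq{\geqslant}
\def\leq{\leqslant}
\allowdisplaybreaks

\begin{document}

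\title[An energy proof for stochastic kinetic equations]{An Energy Proof of the Optimal Besov Estimates for Stochastic Kinetic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Xiaolong Zhang and Xicheng Zhang on the well-posedness and optimal regularity, in localized anisotropic Besov spaces, of stochastic kinetic equations with random H\"older coefficients. The a priori estimate comes from It\^o's formula for the $L^p$-norm of a dyadic block whose kernel moves with the free transport. It is obtained directly for variable coefficients, without heat kernel estimates, It\^o--Wentzell's formula or freezing. Their results on extra regularity in the position variable and on the adjoint equation also follow, under the original assumptions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a stochastic basis $(\Omega,\sF,\mP;(\sF_t)_{t\geq0})$ carrying independent real Brownian motions $W^1,W^2,\dots$. Let $a,b,\sigma$ be predictable random fields on the phase space $\mR^{2d}\ni z=(x,v)$, with values in the symmetric $d\times d$ matrices, in $\mR^d$ and in $\mR^d\otimes\ell^2$ respectively, and put
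$$
\sL_vu:=\tr(a\cdot\nabla_v^2u)+b\cdot\nabla_vu,\qquad \sM_v^ku:=\sigma^k\cdot\nabla_vu .
$$
Our subject is the Cauchy problem for the stochastic kinetic equation (SKE)
\begin{equation}\label{ske}
\dif u=\big[\sL_vu+v\cdot\nabla_xu+f\big]\dif t+\big[\sM^k_vu+g^k\big]\dif W^k_t,\qquad u(0)=u_0,
\end{equation}
and for its adjoint
\begin{equation}\label{adj}
\dif u=\big[\sL^*_vu-v\cdot\nabla_xu+f\big]\dif t+\big[(\sM^k_v)^*u+g^k\big]\dif W^k_t,\qquad u(0)=u_0 .
\end{equation}
The datum $u_0$ is $\sF_0$-measurable, $f$ and $g=(g^k)$ are predictable, and repeated indices are summed.

\smallskip

Without noise, these are the kinetic equations that go back to Kolmogorov \cite{Ko}. Diffusion acts on the velocity alone, and the transport term passes regularity on to the position. See \cite{Lu} for Schauder estimates, \cite{Bo} for $L^p$-estimates, and \cite{HWZ} for a treatment by anisotropic dyadic blocks and heat kernel bounds. For deterministic equations there are also arguments that avoid the fundamental solution: see \cite{DY,Lo} for Schauder estimates and \cite{Ni} for transfer of regularity.

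\smallskip

With noise, such equations arise in the filtering of Langevin dynamics, where the coefficients depend on the observation and are therefore random (cf. \cite{RL,PP}). For nondegenerate SPDEs, the $L^p$-theory is due to Krylov \cite{Kr}, and the Schauder theory to Mikulevicius \cite{Mi} and to Du and Liu \cite{DL}. Recently Tang and Ye \cite{TY} obtained nondegenerate Schauder estimates with the supremum inside the expectation, by freezing the coefficients and solving explicitly for each dyadic block on short time intervals. In the kinetic case, Pascucci and Pesce \cite{PP} treated $d=1$ by It\^o--Wentzell's formula.

\smallskip

The optimal result for \eqref{ske} is the main theorem of Zhang and Zhang \cite[Theorem 5.2]{ZZ}: in the kinetic Besov scale, the solution gains two derivatives over $f$ and one over $g$. Their proof, the only one we know of, has four stages. They estimate the kinetic heat kernel against dyadic blocks, using a lemma of \cite{HWZ} on how the shear mixes these blocks. They deduce the estimate for $\sL_v=\Delta_v$, $\sigma=0$ from Duhamel's formula. They reach random coefficients independent of $z$ by Krylov's device, which needs an auxiliary Brownian motion, It\^o--Wentzell's formula for distributions and a conditional expectation. Finally they freeze the coefficients.

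\smallskip

Our purpose is to replace these four stages by one energy inequality. We prove their theorem as stated (Theorem \ref{main}), together with its two companions \cite[Theorems 5.3 and 5.5]{ZZ} (Theorems \ref{thx} and \ref{thadj}). Only textbook stochastic calculus and Fourier analysis are assumed. We do not revisit the applications in \cite[Sections 6 and 7]{ZZ}.

\smallskip

The idea is as follows. Convolution with a kernel that solves the free transport equation commutes with $\p_t-v\cdot\nabla_x$. If the kernel lives at frequency $2^j$, its commutators with $a$ and $\sigma$ are of lower order. It\^o's formula for the $L^p$-norm of the convolved solution $w$ then produces the dissipation $\mE\int|w|^{p-2}|\nabla_vw|^2$, whether or not the coefficients are random. This dissipation controls $4^j\mE\int|w|^p$ as long as the velocity frequency of $w$ is of size $2^j$. Now, going back in time, the transport moves a frequency $(\xi,\eta)$ to $(\xi,\eta-\tau\xi)$. So we cut each dyadic block into \emph{two pieces}. Where $\xi$ is small, the velocity frequency is large at present. Where $\xi$ is not small, it was large a little earlier. Each piece is therefore damped during a time $4^{-j}$, by a factor $\e^{-\kappa c_0/2}$, where $c_0$ is the parabolicity constant. A dilation of $(t,x)$ makes $c_0$ as large as we wish, and the estimate closes.

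\smallskip

Several ingredients are borrowed. Blockwise $L^p$-energy estimates with commutators are a standard tool for nondegenerate equations; see \cite{Da,BCD,CZZ}. The Poincar\'e type inequality in Lemma \ref{split} is a version, in the variable $v$, of that of Danchin \cite{Da} and Planchon \cite{Pl}. The identity behind Lemma \ref{comm} is that of Constantin, E and Titi \cite{CET}. The computation in Lemma \ref{energy} is classical for SPDEs (cf. \cite{Kr,RL}). Following the characteristics in Fourier variables is a familiar route to hypoellipticity in $L^2$ (cf. \cite{Al}). As in \cite{ZZ}, we use cutoffs that move along characteristics, and the method of continuity. What we believe to be new is the two-piece splitting of transported blocks, combined with the dilation, which makes the $L^p$-energy method work for the degenerate equation.

\smallskip

Section 2 contains the function spaces and one commutator estimate. Section 3 contains the energy inequality and the splitting. The three theorems are stated and proved in Section 4.

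\smallskip

An exponent $p\in[2,\infty)$ is fixed throughout. We write $A\lesssim B$ for $A\leq CB$, where $C$ never depends on the dyadic index or on the functions being estimated, and $A\asymp B$ when also $B\lesssim A$. Euclidean and $\ell^2$-norms are denoted by $|\cdot|$, and $[A,B]:=AB-BA$.

\section{Preliminaries}

\subsection{Anisotropic Besov and H\"older spaces}
For a random field $f$ on $\mR^{2d}$, with values in a Euclidean space or in $\ell^2$, let
$$
\|f\|_p:=\Big(\mE\int_{\mR^{2d}}|f|^p\dif z\Big)^{1/p},\qquad \|f\|_\infty:=\operatorname*{ess\,sup}_{\omega,z}|f|,\qquad \delta_hf:=f(\cdot+h)-f .
$$
We write $\mL^p_\omega:=L^p(\Omega)$ and $|z|_\theta:=|x|^{1/3}+|v|$. The latter is subadditive. For a deterministic kernel $K$ in the Schwartz space $\cS$ and $j\geq0$, set
$$
\hat K(\xi,\eta):=\int\e^{-\mathrm i(\xi\cdot x+\eta\cdot v)}K(x,v)\dif z,\qquad K_j(x,v):=2^{4dj}K(8^jx,2^jv).
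$$
The support of $\hat K$ is the \emph{spectrum} of $K$. We call $K$ \emph{annular} if its spectrum is a compact subset of $\mR^{2d}\setminus\{0\}$. Every constant below that depends on an annular kernel is uniform over families that are bounded in $\cS$ and have their spectra in one such compact set. We call these \emph{annular families}.

Take a smooth even function $\phi^\circ\geq0$ that equals $1$ for $|\zeta|_\theta\leq1$ and $0$ for $|\zeta|_\theta\geq2$. Define $\Phi$ by
$$
\hat\Phi(\xi,\eta):=\phi^\circ(\xi,\eta)-\phi^\circ(8\xi,2\eta).
$$
It is real and even, with spectrum in $\{\frac12\leq|\zeta|_\theta\leq2\}$. Let $\cR_0$ be the Fourier multiplier with symbol $\phi^\circ$, and let $\cR_jf:=\Phi_j*f$ for $j\geq1$. Then $f=\sum_{j\geq0}\cR_jf$. Fix also a smooth $\chi:\mR^{2d}\to[0,1]$ that equals $1$ for $|z|_\theta\leq1$ and $0$ for $|z|_\theta\geq2$.

\begin{definition}
For $s\in\mR$, $q\in\{p,\infty\}$ and an $\mL^p_\omega$-valued tempered distribution $f$, let
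$$
\|f\|_{\bB^s_q}:=\sup_{j\geq0}2^{sj}\|\cR_jf\|_q,\qquad \bB^s:=\bB^s_p,\qquad
\nor f\nor_s:=\sup_{z_0}\|\chi(\cdot-z_0)f\|_{\bB^s}.
$$
The space $\wt\bB^s$ consists of all $f$ with $\nor f\nor_s<\infty$. For $s\in(0,2)\setminus\{1\}$, let
$$
\|c\|_{\bC^s}:=\|c\|_\infty+\sup_{h\neq0}|h|_\theta^{-s}\|(\delta_h)^{\lceil s\rceil}c\|_\infty .
$$
\end{definition}

These are the spaces $\bB^s_{p;\theta}(\mL^p_\omega)$, $\wt\bB^s_{p;\theta}(\mL^p_\omega)$ and $\mL^\infty_\omega(\bC^s_\theta)$ of \cite{ZZ}, with $\theta=(3,1)$. We denote by $\mL^\infty_T(\wt\bB^s)$ the Banach space of predictable fields with
$$
\nor f\nor_{s;T}:=\operatorname*{ess\,sup}_{t\in[0,T]}\nor f(t)\nor_s<\infty .
$$
All these norms are translation invariant in $z$. For $s_0<s_1<s_2$ and $\eps>0$, the inequality $2^{s_1j}\leq\eps2^{s_2j}+C_\eps2^{s_0j}$ gives
\begin{equation}\label{interp}
\nor f\nor_{s_1}\leq\eps\nor f\nor_{s_2}+C_\eps\nor f\nor_{s_0}.
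\end{equation}
The following facts are standard (cf. \cite{BCD}); we include their short proofs.

\begin{lemma}\label{basic}
Let $s\in\mR$ and $q\in\{p,\infty\}$.
\begin{enumerate}[(i)]
\item If $K$ is annular, then
\begin{equation}\label{block}
\|K_j*f\|_q\lesssim2^{-sj}\|f\|_{\bB^s_q},\qquad j\geq0 .
\end{equation}
The maps $\nabla_v:\bB^s\to\bB^{s-1}$ and $\nabla_x:\bB^s\to\bB^{s-3}$ are bounded. For $L\neq0$, the substitution $x\mapsto Lx$ is an isomorphism of $\bB^s$.
\item If $s>0$, then $\|f\|_{\bB^0_q}\lesssim\|f\|_q\lesssim\|f\|_{\bB^s_q}$. If $s\in(0,1)$, then $\|\delta_hf\|_q\lesssim|h|^s_\theta\|f\|_{\bB^s_q}$.
\item If $s\in(0,2)\setminus\{1\}$, then $\|c\|_{\bB^s_\infty}\lesssim\|c\|_{\bC^s}$.
\item For $\psi\in C^\infty_c(\mR^{2d})$, we have $\|\psi f\|_{\bB^s}\lesssim\|f\|_{\bB^s}$ and $\sup_{z_0}\|\psi(\cdot-z_0)f\|_{\bB^s}\lesssim\nor f\nor_s$.
\end{enumerate}
\end{lemma}

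\begin{proof}
(i) We have $K_j*\cR_if=0$ unless $|i-j|\leq C$, so Young's inequality gives \eqref{block}. For $j=0$ this only needs the spectrum to be compact. For the other claims, apply this to the kernels of $\cR_j$, differentiated or dilated in $x$.

(ii) The first claim follows from Young's inequality and $f=\sum_j\cR_jf$. For the second, the mean value theorem and \eqref{block} give $\|\delta_h\cR_jf\|_q\lesssim\min(1,2^j|h|_\theta)2^{-sj}\|f\|_{\bB^s_q}$. Now sum over $j$.

(iii) Since $\Phi$ is even and has integral zero, $\cR_jc=\frac12\int\Phi_j(h)(\delta_hc+\delta_{-h}c)\dif h$ for $j\geq1$. Moreover $\|\delta_hc+\delta_{-h}c\|_\infty=\|(\delta_h)^2c\|_\infty\lesssim|h|_\theta^s\|c\|_{\bC^s}$.

(iv) Let $|i-j|\geq4$ and $m=\max(i,j)$. Comparing spectra, we may replace $\psi$ in $\cR_j(\psi\cR_if)$ by $\sum_{l\geq m-2}\cR_l\psi$, whose supremum is $O(2^{-nm})$ for every $n$. Hence
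$$
\|\cR_j(\psi\cR_if)\|_p\lesssim2^{-(|s|+1)|i-j|}\|\cR_if\|_p\quad\text{for all }i,j,
$$
and summing over $i$ gives the first bound. For the second, use a partition of unity to write $\psi$ as a finite sum $\sum_n\psi^{(n)}\chi(\cdot-z_n)$ with $\psi^{(n)}\in C^\infty_c$.
\end{proof}

By (iv), the space $\wt\bB^s$ does not depend on the cutoff, and its elements with bounded support lie in $\bB^s$. By (iv) and Leibniz's rule, the statements in (i) on derivatives and dilations hold for $\wt\bB^s$ too.

\subsection{A commutator estimate}
This is where the regularity of the coefficients enters.

\begin{lemma}\label{comm}
Let $s\in(0,2)\setminus\{1\}$ and let $K$ be annular. Then
\begin{equation}\label{com}
\big\|[K_j*,c]f\big\|_p\lesssim2^{-sj}\|c\|_{\bC^s}\|f\|_{\bB^{s/2}},\qquad j\geq0 .
\end{equation}
Consequently,
\begin{equation}\label{prod}
\|cf\|_{\bB^s}\lesssim\|c\|_{\bC^s}\|f\|_{\bB^s},\qquad \nor cf\nor_s\lesssim\|c\|_{\bC^s}\nor f\nor_s .
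\end{equation}
\end{lemma}

\begin{proof}
Since $\int K=0$,
$$
K_j*(cf)-c\,(K_j*f)=\int K_j(h)\,\delta_{-h}c\;\delta_{-h}f\,\dif h+(K_j*c)f .
$$
By Lemma \ref{basic},
$$
\|\delta_hc\|_\infty\|\delta_hf\|_p\lesssim|h|^s_\theta\|c\|_{\bC^s}\|f\|_{\bB^{s/2}},\qquad \|K_j*c\|_\infty\lesssim2^{-sj}\|c\|_{\bC^s}.
$$
As $\int|K_j(h)||h|^s_\theta\dif h=C2^{-sj}$, we get \eqref{com}. Taking $K=\Phi$ bounds the blocks of $cf$ with $j\geq1$, and $\|\cR_0(cf)\|_p\lesssim\|c\|_\infty\|f\|_p$. This proves \eqref{prod}.
\end{proof}

\section{Model equations}

From now on we assume the super-parabolicity condition of \cite{ZZ}:
\begin{enumerate}
\item[{\bf (H$_0$)}] For some $c_0,c_1>0$, we have $2a-\sigma\sigma^*\geq c_0\mI$ and $|a|+|\sigma|\leq c_1$ at every $(t,\omega,z)$.
\end{enumerate}

\subsection{An energy inequality}
Call a predictable field \emph{regular} if it is a Schwartz function of $z$ and each of its Schwartz seminorms is bounded in $\mL^p_\omega$, uniformly in $t$. If a field has fixed bounded support and is bounded in some $\bB^s$, its convolution with kernels from a bounded subset of $\cS$ is regular. Indeed, all derivatives of the convolution decay rapidly in $\mL^p_\omega$, and Sobolev's embedding applies.

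Our model equation is
\begin{equation}\label{model}
\dif w=\big[v\cdot\nabla_xw+\div_vJ+F\big]\dif t+H^k\dif W^k_t ,
\end{equation}
in which $J$ will be close to $a\nabla_vw$ and $H$ close to $\sigma\cdot\nabla_vw$. Define the dissipation
$$
\cD(w):=\mE\int|w|^{p-2}|\nabla_vw|^2\dif z .
$$

\begin{lemma}\label{energy}
Let $w,J,F,H$ be regular and satisfy \eqref{model} for every $z$ on a bounded time interval. Put $E:=J-a\nabla_vw$ and $G:=H-\sigma\cdot\nabla_vw$. Then $t\mapsto\|w(t)\|_p^p$ is absolutely continuous and, with $C=C(p,c_0,c_1)$,
$$
\frac{\dif}{\dif t}\|w\|_p^p\leq-\frac{c_0}2\cD(w)+p\|w\|_p^{p-1}\|F\|_p+C\|w\|_p^{p-2}\big(\|E\|_p^2+\|G\|_p^2\big).
$$
\end{lemma}

\begin{proof}
Apply It\^o's formula to $|w(t,z)|^p$ for fixed $z$. By the Burkholder--Davis--Gundy (BDG) inequality, $\mE\sup_t|w(t,z)|^p<\infty$ and the stochastic integral is a martingale. Take expectations and integrate in $z$. The transport term gives $\int v\cdot\nabla_x|w|^p\dif z=0$. After an integration by parts in $v$,
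$$
\frac{\dif}{\dif t}\|w\|_p^p=p\,\mE\!\int|w|^{p-2}wF\,\dif z+\frac{p(p-1)}2\,\mE\!\int|w|^{p-2}\big(|H|^2-2J\cdot\nabla_vw\big)\dif z .
$$
By {\bf (H$_0$)},
\begin{align*}
|H|^2-2J\cdot\nabla_vw&\leq-c_0|\nabla_vw|^2+2\big(c_1|G|+|E|\big)|\nabla_vw|+|G|^2\\
&\leq-\tfrac{c_0}2|\nabla_vw|^2+C\big(|E|^2+|G|^2\big).
\end{align*}
Since $p(p-1)/2\geq1$, H\"older's inequality finishes the proof.
\end{proof}

\subsection{Dissipation of transported blocks}
Let $\Gamma_tK(x,v):=K(x+tv,v)$. Then
\begin{equation}\label{shear}
\p_t\Gamma_tK=v\cdot\nabla_x\Gamma_tK,\qquad (\Gamma_{4^jt}K)_j=\Gamma_t(K_j),\qquad \widehat{\Gamma_{-\tau}K}(\xi,\eta)=\hat K(\xi,\eta+\tau\xi).
\end{equation}
So the spectrum of $\Gamma_{-\tau}K$ is the image of that of $K$ under the invertible map $(\xi,\eta)\mapsto(\xi,\eta-\tau\xi)$. In particular, if $K$ is annular, then $\{\Gamma_{-\tau}K:0\leq\tau\leq300\}$ is an annular family. The next lemma is the only place where hypoellipticity is used.

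\begin{lemma}\label{split}
The kernel $\Phi$ is the sum of two real annular kernels with the following property. For each of them, say $K$, there is an interval $I\subset[0,300]$ of length one such that
\begin{equation}\label{poin}
\cD(w)\geq\kappa\,4^j\|w\|_p^p,\qquad w:=(\Gamma_{-\tau}K)_j*u,
\end{equation}
for all $\tau\in I$, $j\geq1$ and all real $u$ with bounded support and $\|u\|_p<\infty$. Here $\kappa=\kappa(d,p)>0$.
\end{lemma}

\begin{proof}
Take a smooth even function $\vartheta:\mR^d\to[0,1]$ that equals $1$ for $|\xi|\leq\frac1{128}$ and $0$ for $|\xi|\geq\frac1{64}$. Split
$$
\hat\Phi=\vartheta(\xi)\hat\Phi+(1-\vartheta(\xi))\hat\Phi .
$$
On the support of the first piece, $|\xi|^{1/3}\leq\frac14$ and hence $|\eta|\geq\frac14$. Thus $|\eta-\tau\xi|\geq\frac18$ for $\tau\in I:=[0,1]$. On the support of the second, $|\xi|\geq\frac1{128}$ and $|\eta|\leq2$. Thus $|\eta-\tau\xi|\geq\frac18$ for $\tau\in I:=[299,300]$.

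In both cases, the spectra of $\Gamma_{-\tau}K$ for $\tau\in I$ lie in a fixed compact subset of $\{\eta\neq0\}$. Choose a Schwartz vector field $Q$ with $\hat Q=-\mathrm i\eta/|\eta|^2$ on this set. Then $w=2^{-j}\div_v(Q_j*w)$. Multiply by $|w|^{p-2}w$, integrate by parts, and use H\"older's and Young's inequalities:
\begin{align*}
\|w\|_p^p&=-(p-1)2^{-j}\,\mE\int|w|^{p-2}\nabla_vw\cdot(Q_j*w)\,\dif z\\
&\leq(p-1)2^{-j}\|Q\|_{L^1}\,\cD(w)^{1/2}\|w\|_p^{p/2}.
\end{align*}
This is \eqref{poin}.
\end{proof}

\section{SKEs with variable random coefficients}

\subsection{Optimal Besov regularity estimates}
Let $\beta\in(0,1)$. In addition to {\bf (H$_0$)}, assume:
\begin{enumerate}
\item[{\bf (H$^\beta_1$)}] $\|a(t)\|_{\bC^\beta}+\|b(t)\|_{\bC^\beta}+\|\sigma(t)\|_{\bC^{1+\beta}}\leq c_2$ for almost all $t$.
\end{enumerate}
After changing the coefficients and free terms on a null set of times, we may suppose that their bounds hold for every $t$. In this subsection,
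$$
s:=2+\beta,\qquad s':=2+\beta/2 .
$$

\begin{definition}\label{weak}
A weak solution of \eqref{ske} on $[0,T]$ is a field $u\in\mL^\infty_T(\wt\bB^s)$ such that, for all $\varphi\in C^\infty_c(\mR^{2d})$ and $t\in[0,T]$, almost surely,
$$
\<u(t),\varphi\>=\<u_0,\varphi\>+\int_0^t\<\sL_vu+v\cdot\nabla_xu+f,\varphi\>\dif r+\int_0^t\<\sM^k_vu+g^k,\varphi\>\dif W^k_r .
$$
\end{definition}

By the stochastic Fubini theorem, $\varphi$ may depend smoothly on time, at the price of the usual term $\<u,\p_t\varphi\>$. Also, $t\mapsto\<u(t),\varphi\>$ is continuous in $\mL^p_\omega$. By Fatou's lemma, $t\mapsto\nor u(t)\nor_s$ is then lower semicontinuous, so its essential supremum is a supremum.

\begin{theorem}[{\cite[Theorem 5.2]{ZZ}}]\label{main}
Let $T>0$, $p\in[2,\infty)$ and $\beta\in(0,1)$, and assume {\bf (H$_0$)} and {\bf (H$^\beta_1$)}. For all $u_0\in\wt\bB^{2+\beta}$, $f\in\mL^\infty_T(\wt\bB^\beta)$ and $\ell^2$-valued $g\in\mL^\infty_T(\wt\bB^{1+\beta})$, equation \eqref{ske} has exactly one weak solution, and
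\begin{equation}\label{est}
\nor u\nor_{2+\beta;T}\leq C\big(\nor u_0\nor_{2+\beta}+\nor f\nor_{\beta;T}+\nor g\nor_{1+\beta;T}\big)
\end{equation}
with $C=C(d,p,\beta,T,c_0,c_1,c_2)$.
\end{theorem}

We first collect what is needed about the operators at a fixed time.

\begin{lemma}\label{ops}
For $u\in\wt\bB^s$,
\begin{align}
\nor\sL_vu\nor_{s-2}+\nor\sM_vu\nor_{s-1}&\lesssim\nor u\nor_s,\label{op1}\\
\|[\sL_v,\chi]u\|_{\bB^{s-2}}+\|[\sM_v,\chi]u\|_{\bB^{s-1}}&\lesssim\nor u\nor_{s'}.\label{op2}
\end{align}
Suppose that $u$ has bounded support, $K$ is annular and $j\geq1$. Put $w:=K_j*u$ and $J:=\bar a\nabla_vw$, where $\bar a:=\sum_{i\leq j}\cR_ia$. Then
\begin{equation}\label{op3}
\begin{split}
2^{-j}\|K_j*\sL_vu-\div_vJ\|_p&+\|J-a\nabla_vw\|_p\\
&+\|K_j*\sM_vu-\sigma\cdot\nabla_vw\|_p\lesssim2^{(1-s)j}\|u\|_{\bB^{s'}}.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The product estimate \eqref{prod} gives \eqref{op1}. It also gives \eqref{op2}, because $1+\beta\leq s'$ and
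$$
[\sL_v,\chi]u=2a\nabla_v\chi\cdot\nabla_vu+u\sL_v\chi,\qquad[\sM_v,\chi]u=u\,\sigma\cdot\nabla_v\chi .
$$
For \eqref{op3}, Lemma \ref{basic} gives
$$
\|a-\bar a\|_\infty\lesssim2^{-\beta j},\qquad\|\nabla_v\bar a\|_\infty\lesssim2^{(1-\beta)j},\qquad\|\nabla_v^nw\|_p\lesssim2^{(n-2)j}\|u\|_{\bB^2}\quad(n=1,2).
$$
This bounds $J-a\nabla_vw=(\bar a-a)\nabla_vw$. Next, writing $\p_i:=\p_{v_i}$,
\begin{align*}
K_j*\sL_vu-\div_vJ&=[K_j*,a^{il}]\p_i\p_lu+(a^{il}-\bar a^{il})\p_i\p_lw\\
&\quad-(\p_i\bar a^{il})\p_lw+K_j*(b\cdot\nabla_vu).
\end{align*}
Each of the four terms has norm $\lesssim2^{-\beta j}\|u\|_{\bB^{s'}}$: use \eqref{com} for the first, the bounds above for the next two, and \eqref{block} and \eqref{prod} for the last. Finally,
$$
K_j*\sM_vu-\sigma\cdot\nabla_vw=[K_j*,\sigma]\cdot\nabla_vu .
$$
By \eqref{com}, its norm is $\lesssim2^{-(1+\beta)j}\|u\|_{\bB^{(3+\beta)/2}}$, and $(3+\beta)/2\leq s'$.
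\end{proof}

The heart of the proof is the following estimate.

\begin{proposition}\label{key}
Let $u$ be a weak solution on $[0,T]$ with data as in Theorem \ref{main}. Suppose that $u,u_0,f,g$ vanish outside a fixed bounded subset of $\mR^{2d}$. Set
\begin{align*}
M&:=\sup_{t\leq T}\|u(t)\|_{\bB^s},\\
N&:=\|u_0\|_{\bB^s}+\sup_{t\leq T}\big(\|u(t)\|_{\bB^{s'}}+\|f(t)\|_{\bB^{s-2}}+\|g(t)\|_{\bB^{s-1}}\big).
\end{align*}
Then $M\leq CN$ with $C=C(d,p,\beta,c_0,c_1,c_2)$.
\end{proposition}

\begin{proof}
Note that $M<\infty$. In steps (i) and (ii) we assume $N\leq M$, since otherwise there is nothing to prove.

(i) \emph{The equation for a transported block.} Fix $t_0\in(0,T]$, $j\geq1$, and one of the two pairs $(K,I)$ of Lemma \ref{split}. Let $t_1:=\max(0,t_0-300\cdot4^{-j})$. For $t\in[t_1,t_0]$, put
$$
\tau(t):=4^j(t_0-t)\in[0,300],\qquad k(t):=(\Gamma_{-\tau(t)}K)_j,\qquad w(t):=k(t)*u(t).
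$$
Then $w(t_0)=K_j*u(t_0)$. By \eqref{shear}, $\p_tk=v\cdot\nabla_xk$. Writing $v=(v-v')+v'$ in the convolution integral, we see that
$$
v\cdot\nabla_x(k*u)=(v\cdot\nabla_xk)*u+k*(v\cdot\nabla_xu).
$$
Testing the equation with $k(t,z-\cdot)$ therefore gives
$$
\dif w=\big[v\cdot\nabla_xw+k*(\sL_vu+f)\big]\dif t+k*(\sM^n_vu+g^n)\,\dif W^n_t .
$$
This is \eqref{model}, with $J$ given by Lemma \ref{ops} for the kernel $\Gamma_{-\tau(t)}K$, and with
$$
F:=k*(\sL_vu+f)-\div_vJ,\qquad H:=k*(\sM_vu+g).
$$
All these fields are regular. The kernels $\Gamma_{-\tau(t)}K$ stay in a fixed annular family. So, in the notation of Lemma \ref{energy}, \eqref{block} and \eqref{op3} give
\begin{equation}\label{sizes}
\|w(t)\|_p\leq C_02^{-sj}\|u(t)\|_{\bB^s},\qquad 2^{-j}\|F\|_p+\|E\|_p+\|G\|_p\lesssim2^{(1-s)j}N .
\end{equation}
Like $\kappa$, the constant $C_0=C_0(d,s)$ \emph{does not depend on the coefficients}.

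(ii) \emph{Damping.} Let $y(t):=2^{spj}\|w(t)\|_p^p$. Lemmas \ref{energy} and \ref{split}, \eqref{sizes} and $N\leq M$ yield
$$
y'(t)\leq-\frac{\kappa c_0}2\,4^j\,\mathbf 1_I(\tau(t))\,y(t)+C4^jM^{p-1}N .
$$
We integrate this over $[t_1,t_0]$, an interval of length at most $300\cdot4^{-j}$. If $t_1>0$, then $\tau(t)$ spends the time $4^{-j}$ in $I$, and $y(t_1)\leq(C_0M)^p$. Hence
$$
y(t_0)\leq\e^{-\kappa c_0/2}(C_0M)^p+CM^{p-1}N .
$$
If $t_1=0$, the same bound holds, because $y(0)\leq(C_0N)^p\leq C_0^pM^{p-1}N$.

Now $\cR_ju(t_0)$ is the sum of the two fields $w(t_0)$, and $\|\cR_0u(t_0)\|_p\leq N$. Taking the supremum over $j$ and $t_0$, we obtain
$$
M^p\leq(2C_0)^p\e^{-\kappa c_0/2}M^p+CM^{p-1}N .
$$
This proves the proposition when $c_0\geq c_*$, where $c_*=c_*(d,p,s)>0$ is chosen so that $(2C_0)^p\e^{-\kappa c_*/2}\leq\frac12$.

(iii) \emph{Dilation.} For general $c_0$, let $L:=c_*/c_0$. The field $u(Lt,Lx,v)$ solves an equation of the same form on $[0,T/L]$, driven by the $(\sF_{Lt})$-Brownian motions $L^{-1/2}W^n_{Lt}$. The transport term is unchanged. The coefficients and free terms are
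$$
La,\quad Lb,\quad\sqrt L\,\sigma,\quad Lf,\quad\sqrt L\,g,\qquad\text{evaluated at }(Lt,Lx,v).
$$
The hypotheses hold with $c_*$ in place of $c_0$, and with new $c_1,c_2$ that depend only on the old ones and on $L$. By Lemma \ref{basic}(i), $M$ and $N$ change by at most constant factors. So the case already proved applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) \emph{A priori estimate and uniqueness.} Let $u$ be a weak solution, and put
$$
\bK:=\nor u_0\nor_s+\nor f\nor_{s-2;T}+\nor g\nor_{s-1;T},\qquad m(t):=\sup_{r\leq t}\nor u(r)\nor_s<\infty .
$$
For $z_0=(x_0,v_0)$, let $U(t,x,v):=u(t,x+x_0-tv_0,v+v_0)$. It solves \eqref{ske} with coefficients and data translated in the same way. These have unchanged norms, and we keep their names. For every $\alpha$ and $t$, we have $\nor u(t)\nor_\alpha=\sup_{z_0}\|\chi U(t)\|_{\bB^\alpha}$.

The field $\chi U$ solves \eqref{ske} with free terms
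$$
\chi f-[\sL_v,\chi]U-(v\cdot\nabla_x\chi)U\qquad\text{and}\qquad\chi g-[\sM_v,\chi]U .
$$
Apply Proposition \ref{key} on $[0,t]$, use \eqref{op2} and Lemma \ref{basic}(iv), and take the supremum over $z_0$. This gives $m(t)\lesssim\bK+\sup_{r\leq t}\nor u(r)\nor_{s'}$. By \eqref{interp}, it follows that
\begin{equation}\label{high}
m(t)\lesssim\bK+\sup_{r\leq t}\nor u(r)\nor_{s-3}.
\end{equation}
The last norm can be read off the equation
$$
\dif(\chi U)=\chi\big[\sL_vU+v\cdot\nabla_xU+f\big]\dif t+\chi\big[\sM^k_vU+g^k\big]\dif W^k_t .
$$
By \eqref{op1} and Lemma \ref{basic}, both integrands have $\bB^{s-3}$-norm $\lesssim\bK+m(t)$. Apply $\cR_j$, then the BDG and Minkowski inequalities, and take the supremum over $j$ and $z_0$. We get
$$
\nor u(t)\nor_{s-3}^2\lesssim\bK^2+\int_0^tm(r)^2\dif r .
$$
With \eqref{high} and Gronwall's lemma, this gives $m(T)\lesssim\bK$, which is \eqref{est}. Uniqueness follows by linearity.

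(ii) \emph{Existence for $\sL_v=\Delta_v$ and $\sM_v=0$.} Let $B$ be a Brownian motion in $\mR^d$, let $\mu_t$ be the law of $\sqrt2(\int_0^tB_r\dif r,B_t)$, and set
$$
P_th(x,v):=\int h(x+tv+x',v+v')\,\mu_t(\dif x',\dif v').
$$
By differentiation under the integral, $P_t$ is bounded on $C^\infty_b(\mR^{2d};\mL^p_\omega)$, uniformly for $t\leq T$. On this space it satisfies Kolmogorov's equation $\p_tP_th=(\Delta_v+v\cdot\nabla_x)P_th$. Suppose that the data are bounded in this space, uniformly in time. By the BDG inequality, so is
$$
u(t):=P_tu_0+\int_0^tP_{t-r}f(r)\dif r+\int_0^tP_{t-r}g^k(r)\dif W^k_r .
$$
In particular $u\in\mL^\infty_T(\wt\bB^s)$, and $u$ is a weak solution by the stochastic Fubini theorem. No smoothing property of $P_t$ is needed here.

For general data, let $h^\eps$ denote the convolution of $h$ with a standard compactly supported mollifier on $\mR^{2d}$. If $h\in\wt\bB^\alpha$, then $h^\eps\in C^\infty_b(\mR^{2d};\mL^p_\omega)$, since its derivatives are the values of $h$ on translates of fixed test functions. By translation invariance,
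$$
\nor h^\eps\nor_\alpha\leq\nor h\nor_\alpha,\qquad\nor h^\eps-h\nor_{\alpha-3}\lesssim\eps\nor\nabla_zh\nor_{\alpha-3}\lesssim\eps\nor h\nor_\alpha .
$$
By \eqref{interp}, $h^\eps\to h$ in $\wt\bB^{\alpha-\beta/2}$, uniformly on bounded subsets of $\wt\bB^\alpha$.

Let $u^\eps$ be the solution with data $(u_0^\eps,f^\eps,g^\eps)$. By step (i), $u^\eps(t)$ is bounded in $\wt\bB^s$. By step (i) with $\beta/2$ in place of $\beta$, it converges in $\wt\bB^{s'}$, uniformly in $t$. Each localized block converges, so the limit inherits the bound in $\wt\bB^s$. Passing to the limit in Definition \ref{weak} shows that it is a weak solution.

(iii) \emph{Existence in general.} For $\lambda\in[0,1]$, the pair $(\lambda\sL_v+(1-\lambda)\Delta_v,\lambda\sM_v)$ satisfies the hypotheses uniformly in $\lambda$, since
$$
2\big(\lambda a+(1-\lambda)\mI\big)-\lambda^2\sigma\sigma^*\geq\min(c_0,2)\mI .
$$
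Suppose that the equation with parameter $\lambda_0$ is solvable for all data. To $\bar u\in\mL^\infty_T(\wt\bB^s)$ associate its solution with initial value $u_0$ and free terms
$$
f+(\lambda-\lambda_0)(\sL_v-\Delta_v)\bar u,\qquad g+(\lambda-\lambda_0)\sM_v\bar u .
$$
By step (i) and \eqref{op1}, this map is a contraction when $|\lambda-\lambda_0|\leq\delta$, where $\delta>0$ does not depend on $\lambda_0$. Its fixed point solves the equation with parameter $\lambda$. Starting from step (ii), we reach $\lambda=1$ in finitely many steps.
\end{proof}

\subsection{Improvement of the regularity in $x$}
Let $\gamma\in(0,1)$. Write $\delta^x_h:=\delta_{(h,0)}$ for $h\in\mR^d$, and let $\cR^x_j$ be the usual isotropic dyadic blocks in the variable $x$. Following \cite{ZZ}, define
$$
\|f\|_{\bB^{\gamma,\alpha}}:=\sup_{j\geq0}2^{\gamma j}\|\cR^x_jf\|_{\bB^\alpha},\qquad\nor f\nor_{\gamma,\alpha}:=\sup_{z_0}\|\chi(\cdot-z_0)f\|_{\bB^{\gamma,\alpha}},
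$$
and let $\nor f\nor_{\gamma,\alpha;T}$ be the essential supremum of $\nor f(t)\nor_{\gamma,\alpha}$ over $[0,T]$. The assumption is:
\begin{enumerate}
\item[{\bf (H$^{\beta,\gamma}_1$)}] {\bf (H$^\beta_1$)} holds and, for all $h\in\mR^d$ and almost all $t$,
$$
\|\delta^x_ha(t)\|_{\bC^\beta}+\|\delta^x_hb(t)\|_{\bC^\beta}+\|\delta^x_h\sigma(t)\|_{\bC^{1+\beta}}\leq c_3|h|^\gamma .
$$
\end{enumerate}

\begin{theorem}[{\cite[Theorem 5.3]{ZZ}}]\label{thx}
Under {\bf (H$_0$)} and {\bf (H$^{\beta,\gamma}_1$)}, the solution in Theorem \ref{main} satisfies
$$
\nor u\nor_{\gamma,2+\beta;T}\leq C\big(\nor u_0\nor_{\gamma,2+\beta}+\nor f\nor_{\gamma,\beta;T}+\nor g\nor_{\gamma,1+\beta;T}\big)
$$
with $C=C(d,p,\beta,\gamma,T,c_0,c_1,c_2,c_3)$.
\end{theorem}

\begin{proof}
We first check that
\begin{equation}\label{mixed}
\nor f\nor_{\gamma,\alpha}\asymp\nor f\nor_\alpha+\sup_{0<|h|\leq1}|h|^{-\gamma}\nor\delta^x_hf\nor_\alpha .
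\end{equation}
Consider the norms without cutoffs. The bound $\lesssim$ holds because, for $j\geq1$, $\cR^x_jf$ is the integral of $\delta^x_{-h}f$ against the kernel of $\cR^x_j$. The bound $\gtrsim$ follows by summing over $j$, since
$$
\|\cR^x_jf\|_{\bB^\alpha}\leq2^{-\gamma j}\|f\|_{\bB^{\gamma,\alpha}},\qquad
\|\delta^x_h\cR^x_jf\|_{\bB^\alpha}\lesssim\min(1,2^j|h|)\|\cR^x_jf\|_{\bB^\alpha}.
$$
To insert the cutoffs, note that $[\delta^x_h,\chi]f=(\delta^x_h\chi)f(\cdot+(h,0))$. For $|h|\leq1$, this has $\bB^\alpha$-norm $\lesssim|h|\nor f\nor_\alpha$, by Lemma \ref{basic}(iv) applied to $\nabla_x\chi$. This proves \eqref{mixed}.

Translations in $x$ commute with $v\cdot\nabla_x$. Put $u^h:=u(\cdot+(h,0))$. Then $\delta^x_hu$ solves \eqref{ske} with initial value $\delta^x_hu_0$ and free terms
$$
\delta^x_hf+\tr(\delta^x_ha\cdot\nabla_v^2u^h)+\delta^x_hb\cdot\nabla_vu^h,\qquad\delta^x_hg+\delta^x_h\sigma\cdot\nabla_vu^h .
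$$
By \eqref{est} and \eqref{prod},
$$
\nor\delta^x_hu\nor_{2+\beta;T}\lesssim\nor\delta^x_hu_0\nor_{2+\beta}+\nor\delta^x_hf\nor_{\beta;T}+\nor\delta^x_hg\nor_{1+\beta;T}+|h|^\gamma\nor u\nor_{2+\beta;T}.
$$
Divide by $|h|^\gamma$, and use \eqref{est} and \eqref{mixed}.
\end{proof}

\subsection{Solvability of the adjoint equation}
We now replace {\bf (H$^\beta_1$)} by
\begin{enumerate}
\item[{\bf (H$^\beta_1$)$'$}] $\|a(t)\|_{\bC^\beta}+\|b(t)\|_\infty+\|\sigma(t)\|_{\bC^\beta}\leq c_2$ for almost all $t$.
\end{enumerate}
A weak solution of \eqref{adj} is a field $u\in\mL^\infty_T(\wt\bB^\beta)$ that satisfies \eqref{adj} against test functions, as in Definition \ref{weak}.

\begin{theorem}[{\cite[Theorem 5.5]{ZZ}}]\label{thadj}
Let $T>0$, $p\in[2,\infty)$ and $\beta\in(0,1)$, and assume {\bf (H$_0$)} and {\bf (H$^\beta_1$)$'$}. For all $u_0\in\wt\bB^\beta$, $f\in\mL^\infty_T(\wt\bB^{\beta-2})$ and $\ell^2$-valued $g\in\mL^\infty_T(\wt\bB^{\beta-1})$, equation \eqref{adj} has exactly one weak solution, and
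$$
\nor u\nor_{\beta;T}\leq C\big(\nor u_0\nor_\beta+\nor f\nor_{\beta-2;T}+\nor g\nor_{\beta-1;T}\big)
$$
with $C=C(d,p,\beta,T,c_0,c_1,c_2)$.
\end{theorem}

\begin{proof}
Replace $x$ by $-x$ and rename $-\sigma$ as $\sigma$. This preserves the spaces and the hypotheses. It turns \eqref{adj} into \eqref{ske} with $\sL_v,\sM_v$ replaced by
$$
\sA u:=\p_i\p_l(a^{il}u)-\p_i(b^iu),\qquad\sB^ku:=\p_i(\sigma^{ik}u),\qquad\p_i=\p_{v_i}.
$$
Put $s:=\beta$ and $s':=\beta/2$. As before, $s'$ is the value that $s$ takes when $\beta$ is halved. The class of pairs $(\sA,\sB)$ contains $(\Delta_v,0)$, and it is stable under the dilations, translations and convex combinations used above. Apart from this and {\bf (H$_0$)}, the proofs of Proposition \ref{key} and Theorem \ref{main} use the operators only through \eqref{op1}--\eqref{op3}, with a regular $J$. So it suffices to verify these three bounds for $(\sA,\sB)$.

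The bound \eqref{op1} follows from \eqref{prod} for $au$ and $\sigma u$, and from $\nor bu\nor_0\lesssim\nor u\nor_\beta$. For \eqref{op2}, we have
$$
[\sA,\chi]u=2\,\div_v(u\,a\nabla_v\chi)-u\sL_v\chi,\qquad[\sB,\chi]u=u\,\sigma\cdot\nabla_v\chi .
$$
The fields $u\,a\nabla_v\chi$, $u\sL_v\chi$ and $u\,\sigma\cdot\nabla_v\chi$ have $\|\cdot\|_p$-norm $\lesssim\nor u\nor_{s'}$. This is enough, since $s-1<0$. For \eqref{op3}, take
$$
J^i:=K_j*\big(\p_l(a^{il}u)-b^iu\big),
$$
so that $K_j*\sA u=\div_vJ$. For $c=a^{il}$ or $c=\sigma^{l\cdot}$, apply \eqref{com} to the annular kernel $\p_lK$:
$$
\|K_j*\p_l(cu)-c\,\p_lw\|_p=2^j\big\|[(\p_lK)_j*,c]u\big\|_p\lesssim2^{(1-\beta)j}\|u\|_{\bB^{\beta/2}} .
$$
Together with $\|K_j*(bu)\|_p\lesssim\|u\|_p\lesssim\|u\|_{\bB^{\beta/2}}$, this gives \eqref{op3}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} R. Alexandre, Fractional order kinetic equations and hypoellipticity. \emph{Anal. Appl.} \textbf{10} (2012), 237--247.

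\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier analysis and nonlinear partial differential equations}. Grundlehren Math. Wiss., Vol. 343. Springer, 2011.

\bibitem{Bo} F. Bouchut, Hypoelliptic regularity in kinetic equations. \emph{J. Math. Pures Appl.} \textbf{81} (2002), 1135--1159.

\bibitem{CZZ} Z.-Q. Chen, X. Zhang and G. Zhao, Well-posedness of supercritical SDE driven by L\'evy processes with irregular drifts. arXiv:1709.04632.

\bibitem{CET} P. Constantin, W. E and E. S. Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation. \emph{Comm. Math. Phys.} \textbf{165} (1994), 207--209.

\bibitem{Da} R. Danchin, Local theory in critical spaces for compressible viscous and heat-conductive gases. \emph{Comm. Partial Differential Equations} \textbf{26} (2001), 1183--1233; erratum, \textbf{27} (2002), 2531--2532.

\bibitem{DY} H. Dong and T. Yastrzhembskiy, Global Schauder estimates for kinetic Kolmogorov--Fokker--Planck equations. arXiv:2209.00769.

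\bibitem{DL} K. Du and J. Liu, On the Cauchy problem for stochastic parabolic equations in H\"older spaces. \emph{Trans. Amer. Math. Soc.} \textbf{371} (2019), 2643--2664.

\bibitem{HWZ} Z. Hao, M. Wu and X. Zhang, Schauder estimates for nonlocal kinetic equations and applications. \emph{J. Math. Pures Appl.} \textbf{140} (2020), 139--184.

\bibitem{Ko} A. Kolmogoroff, Zuf\"allige Bewegungen (zur Theorie der Brownschen Bewegung). \emph{Ann. of Math.} \textbf{35} (1934), 116--117.

\bibitem{Kr} N. V. Krylov, An analytic approach to SPDEs. In \emph{Stochastic partial differential equations: six perspectives}, Math. Surveys Monogr., Vol. 64. Amer. Math. Soc., 1999, 185--242.

\bibitem{Lo} A. Loher, Quantitative Schauder estimates for hypoelliptic equations. arXiv:2305.00463.

\bibitem{Lu} A. Lunardi, Schauder estimates for a class of degenerate elliptic and parabolic operators with unbounded coefficients in $\mR^n$. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} \textbf{24} (1997), 133--164.

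\bibitem{Mi} R. Mikulevicius, On the Cauchy problem for parabolic SPDEs in H\"older classes. \emph{Ann. Probab.} \textbf{28} (2000), 74--103.

\bibitem{Ni} L. Niebel, Transfer of regularity by kinetic mollification along critical trajectories. arXiv:2605.13582.

\bibitem{PP} A. Pascucci and A. Pesce, On stochastic Langevin and Fokker--Planck equations: the two-dimensional case. \emph{J. Differential Equations} \textbf{310} (2022), 443--483.

\bibitem{Pl} F. Planchon, Sur une in\'egalit\'e de type Poincar\'e. \emph{C. R. Acad. Sci. Paris S\'er. I Math.} \textbf{330} (2000), 21--23.

\bibitem{RL} B. L. Rozovsky and S. V. Lototsky, \emph{Stochastic evolution systems: linear theory and applications to non-linear filtering}. Second edition. Springer, 2018.

\bibitem{TY} S. Tang and Y. Ye, Schauder estimates for parabolic SPDEs with multiplicative noise. arXiv:2612.43336.

\bibitem{ZZ} Xiaolong Zhang and Xicheng Zhang, Cauchy problem of stochastic kinetic equations. arXiv:2103.02267.

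\end{thebibliography}

\end{document}
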